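\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tw}{\widetilde w}
\DeclareMathOperator{\PV}{P.V.}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp uniqueness for integro-differential equations in 1D]{Sharp uniqueness for linear integro-differential equations in the real line with arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integro-differential operators, uniqueness, Liouville theorem, Harnack inequality, nondegeneracy}

\begin{document}

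\begin{abstract}
We consider the equation $L\varphi-c(x)\varphi=0$ in $\R$, where $L$ is a symmetric integro-differential operator with kernel comparable to $|z|^{-1-2s}$, and we suppose that it has a positive solution $w$. For every $s\in(0,1)$, and with no hypothesis on $c$, we prove that $w$ is the only positive solution up to a factor, and we find the optimal power growth that forces a solution to be a multiple of $w$. In particular, bounded solutions are multiples of $w$ for all such kernels if and only if $s\ge1/2$, while for the fractional Laplacian they are so for every $s$. As an application, layer solutions are nondegenerate for all $s$, even when the wells are degenerate. The main tool is a Harnack inequality for the quotient of two solutions whose constant does not depend on the potential. It holds in $\R^n$ if and only if $n+2s<3$.
\end{abstract}

\maketitle

\section{Introduction and main results}

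This paper concerns the linear equation
\begin{equation}\label{eq}
L\varphi-c(x)\varphi=0\quad\text{in }\R
\end{equation}
when it admits a positive solution $w$. We ask which other solutions must be multiples of $w$. The operator $L$ may have any order between zero and two, and nothing is assumed about the potential $c$.

The question arises when a semilinear equation is linearized around a monotone solution. For $L=-\Delta$ in $\R^n$ it was raised by Berestycki, Caffarelli, and Nirenberg \cite{BCN} in connection with a conjecture of De Giorgi. Bounded solutions are then multiples of $w$ if $n\le2$, and there are counterexamples if $n\ge3$ \cite{GG,Barlow}. In the line, the local problem is settled by the Wronskian, which has no direct nonlocal counterpart.

We work with the operators
\begin{equation}\label{op}
Lu(x)=\PV\int_{\R^n}\big(u(x)-u(y)\big)K(x-y)\,dy,
\end{equation}
mostly with $n=1$. The kernel is measurable and satisfies
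\begin{gather}
K(-z)=K(z),\tag{K1}\label{K1}\\
\lambda|z|^{-n-2s}\le K(z)\le\Lambda|z|^{-n-2s}\tag{K2}\label{K2}
\end{gather}
for some $0<\lambda\le\Lambda$ and $s\in(0,1)$. We write $\jx=(1+|x|^2)^{1/2}$ and
\[
T_R(v)=\int_{\R^n}\frac{|v(x)|}{(R+|x|)^{n+2s}}\,dx .
\]
A \emph{solution} in an open set $\Omega$ is a function $\varphi$ on $\R^n$ with $T_1(\varphi)<\infty$ that is locally $C^{2s+\varepsilon}$ in $\Omega$, for some $\varepsilon>0$, and satisfies $L\varphi=c\varphi$ at every point of $\Omega$. The condition $T_1(\varphi)<\infty$ is needed just to define $L\varphi$. Note that
\begin{equation}\label{powers}
T_R(\jx^a)\asymp R^{a-2s}\qquad\text{for }R\ge1\text{ and }-n<a<2s .
\end{equation}

The closest earlier result is due to Felipe-Navarro \cite[Theorem 1.1]{FN}, who adapted a method of Hamel, Ros-Oton, Sire, and Valdinoci \cite{HRSV}. For $s\in[1/2,1)$ he proved that a solution $\tw$ of \eqref{eq} is a multiple of $w$ in two situations:
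\begin{enumerate}[label=(\Alph*)]
\item $w$ and $\tw$ are bounded, and $c$ is a bounded H\"older function with $c\le-c_0<0$ outside a bounded interval;
\item $C^{-1}\le w\le C$ and $|\tw|\le C\jx^{s-1/2}$.
\end{enumerate}
He also observed that his proof in case (B) works for $s<1/2$. Our main result is the following.

\begin{theorem}\label{main}
Let $n=1$ and $s\in(0,1)$, let $L$ satisfy \eqref{K1} and \eqref{K2}, and let $c$ be any function. Let $w>0$ and $\tw$ be solutions of \eqref{eq}. If $\tw/w$ is not constant, then it is unbounded both from above and from below, and
\begin{equation}\label{limits}
\lim_{R\to\infty}\frac{T_R(\tw)}{T_R(w)}=\lim_{R\to\infty}R^{1+2s}\,T_R(\tw)\,T_R(w)=+\infty .
\end{equation}
In particular, $\tw/w$ is constant in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tw\ge-Cw$; for instance, $\tw$ is positive;
\item $|\tw|\le C\jx^{s-1/2}$; for instance, $s\ge1/2$ and $\tw$ is bounded;
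\item $w\le C\jx^a$ and $|\tw|\le C\jx^{2s-1-a}$ for some $a\in(-1,2s)$;
\item $w\in L^1(\R)$;
\item $c\le-c_0<0$ outside a bounded interval.
\end{enumerate}
\end{theorem}

Case (ii) contains both (A) and (B), and it drops all their hypotheses on $c$ and $w$. Case (v) extends (A) to every $s$ and to unbounded solutions. In the setting of (B), cases (i) and (iii) raise the exponent $s-1/2$ to $\max\{0,2s-1\}$. The next result shows that none of these exponents can be improved.

\begin{theorem}\label{sharp}
Let $n=1$, $s\in(0,1)$, and let $-1<a<b<2s$ satisfy $a+b>2s-1$. There exist a kernel satisfying \eqref{K1} and \eqref{K2}, smooth and decreasing in $(0,\infty)$, and a smooth potential $c$, which is $O(\jx^{-2s})$ together with all its derivatives, with the following property. Equation \eqref{eq} has a smooth even solution $w$ and a smooth odd solution $\tw\not\equiv0$ such that
\[
C^{-1}\jx^a\le w\le C\jx^a\qquad\text{and}\qquad|\tw|\le C\jx^b .
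\]
\end{theorem}

Thus, when $w\asymp\jx^a$ with $-1<a<2s$, uniqueness among solutions of size $O(\jx^b)$ holds for all kernels and potentials if and only if
\[
b\le\max\{a,\,2s-1-a\}.
\]
For $s<1/2$ we may take $a=s-1/2<b<0$, and then both solutions in Theorem~\ref{sharp} tend to zero at infinity. The fractional Laplacian behaves very differently.

\begin{theorem}\label{concave}
Let $n=1$, let $L$ satisfy \eqref{K1} and \eqref{K2}, and assume that $z^2K(z)$ is concave in $(0,\infty)$. This holds for $L=(-\Delta)^s$ with $s\in(0,1/2]$. If \eqref{eq} has a positive solution $w$, then every solution is a multiple of $w$.
\end{theorem}

The restriction $s\le1/2$ is needed here, since $1$ and $x$ are $s$-harmonic when $s>1/2$. The three theorems together settle the problem for bounded solutions.

\begin{corollary}\label{bounded}
Assume that \eqref{eq} has a positive solution $w$. Then every bounded solution is a multiple of $w$ if $s\ge1/2$, and also if $L=(-\Delta)^s$ with any $s\in(0,1)$. For each $s<1/2$ this fails for some kernel satisfying \eqref{K1} and \eqref{K2} and some smooth bounded potential.
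\end{corollary}

\begin{remark}
For $L=(-\Delta)^s$ with $s\ge1/2$, uniqueness of bounded solutions was known through the extension problem; see Cabr\'e and Sol\`a-Morales \cite{CSM}, Cabr\'e and Sire \cite[Theorem 4.10]{CS}, and the discussion in \cite{FN}. To our knowledge it is new for $s<1/2$. For potentials $c\le0$, Liouville properties have recently been studied by Shiozawa and Takeda \cite{ST}.

We use the lower bound in \eqref{K2} in an essential way. Hence we do not recover the variant in \cite{FN} for kernels bounded only from above, and we do not treat the results there on odd solutions. Theorem~\ref{sharp} gives optimality in the class \eqref{K1}--\eqref{K2}. We do not know the best exponent for the single operator $(-\Delta)^s$ when $s>1/2$.
\end{remark}

Case (iv) of Theorem~\ref{main} gives the nondegeneracy of layer solutions. In \cite{FN} this is proved among bounded functions, for $s\ge1/2$, and with $f'<0$ at the two limits of the layer. None of these restrictions is needed. In particular, the wells may be degenerate, as in the models surveyed in \cite{DDV}.

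\begin{theorem}\label{layer}
Let $n=1$ and $s\in(0,1)$, let $L$ satisfy \eqref{K1} and \eqref{K2}, and let $f\in C^1(\R)$. Let $u$ solve $Lu=f(u)$ in $\R$, with $u'>0$ and $\|u\|_{C^{1+2s+\varepsilon}(\R)}<\infty$ for some $\varepsilon>0$. Then every solution of $L\varphi-f'(u)\varphi=0$ in $\R$ is a multiple of $u'$.
\end{theorem}

The regularity assumed on $u$ is the usual one for bounded solutions when $f\in C^{1,\gamma}$; see \cite{CP,Serra}.

Theorem~\ref{main} rests on a local estimate, valid in the line for all $s$ and in the plane for $s<1/2$.

\begin{theorem}\label{harnack}
Let $n+2s<3$, let $L$ satisfy \eqref{K1} and \eqref{K2}, and let $c$ be any function. Let $w$ and $\tw$ be solutions in $B_{2R}$, with $w\ge0$ in $\R^n$ and $w>0$ in $B_{2R}$. Then
\begin{equation}\label{sup}
\sup_{B_R}\frac{\tw}{w}\le C\,\frac{T_R(\tw^+)}{T_R(w)},
\end{equation}
where $C$ depends only on $n$, $s$, and $\Lambda/\lambda$. If $\tw$ satisfies the same sign conditions as $w$, then $\sup_{B_R}\tw/w\le C^2\inf_{B_R}\tw/w$.
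\end{theorem}

The usual Harnack inequalities for fractional Schr\"odinger operators \cite{BB,TX} have constants that depend on $c$. Theorem~\ref{harnack} is closer to the boundary Harnack principle in arbitrary open sets \cite{BKK08,BKK15,RS}, which formally corresponds to potentials with values in $\{0,-\infty\}$. See also Nystr\"om \cite{Ny} for Harnack inequalities for quotients under structural conditions on the weight. The boundary Harnack principle holds in every dimension. With arbitrary potentials this is no longer so.

\begin{theorem}\label{dimension}
Let $n+2s\ge3$. There is $c\in C^\infty(\R^n)$, not necessarily bounded, such that $(-\Delta)^s\varphi=c\varphi$ has two linearly independent solutions in $\R^n$ that are smooth, positive, and integrable. In particular, Theorem~\ref{harnack} fails.
\end{theorem}

Let us describe the proof of Theorem~\ref{main}. In \cite{HRSV,FN} the equation for $\tw/w$ is tested with a fixed family of cut-off functions, and this requires pointwise control of the solutions. We instead adapt the cut-off to the solution, so that it varies only where the solution has little mass. Its energy is then controlled by $L^1$ quantities alone. Since a positive solution makes the quadratic form of $L-c$ nonnegative, it follows that the positive and negative parts of any sign-changing solution have comparable size. This gives Theorem~\ref{harnack} and the first limit in \eqref{limits}. The second limit replaces the constancy of the Wronskian, and comes from a flux estimate.

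Section~\ref{s:prelim} collects some identities, and Section~\ref{s:cutoff} constructs the cut-off functions. Theorem~\ref{harnack} is proved in Section~\ref{s:harnack}, and Theorems~\ref{main} and \ref{layer} in Section~\ref{s:main}. Sections~\ref{s:concave}, \ref{s:sharp}, and \ref{s:dim} contain the proofs of Theorems~\ref{concave}, \ref{sharp}, and \ref{dimension}, respectively.

\section{Preliminary results: Identities for two solutions}\label{s:prelim}

From now on $p=n+2s$. In double integrals we write $\delta v=v(x)-v(y)$ and $K=K(x-y)$, and the domain is $\R^n\times\R^n$ unless stated otherwise. For a function $v$ of any sign, set
\[
\E_v(\phi,\psi)=\frac12\iint v(x)v(y)\,\delta\phi\,\delta\psi\,K,\qquad
Q(\phi,\psi)=\E_1(\phi,\psi)-\int c\,\phi\psi .
\]
We abbreviate $\E_v(\phi)=\E_v(\phi,\phi)$ and $Q(\phi)=Q(\phi,\phi)$.

A \emph{test function} in $\Omega$ is a function with compact support in $\Omega$ that is H\"older continuous with an exponent larger than $s$. Solutions have this regularity locally. If there is a positive solution $w$, then $c=Lw/w$ is locally bounded in $\Omega$. Hence all integrals in the next lemma converge absolutely. For a solution $u$, the truncations of the integral \eqref{op} converge boundedly on compact subsets of $\Omega$. Symmetrizing them shows that $Q(u,\psi)=0$ for every test function $\psi$.

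\begin{lemma}\label{identities}
Let $w$ and $u$ be solutions in $\Omega$, with $w\ge0$ in $\R^n$ and $w>0$ in $\Omega$. Then, for every test function $\eta$,
\begin{equation}\label{kato}
\iint\eta^2(x)\,u^+(x)\,u^-(y)\,K\le\E_{u^+}(\eta).
\end{equation}
If $\Omega=\R^n$, the quotient $\sigma=u/w$ also satisfies
\begin{equation}\label{quot}
\E_w(\sigma,\eta)=0\qquad\text{and}\qquad\E_w(\eta\sigma)=\E_u(\eta).
\end{equation}
\end{lemma}

The first identity in \eqref{quot} is the equation for the quotient used in \cite{HRSV,FN}. The second one comes from the ground state representation (see \cite{FS}). Its use in Liouville theorems follows an idea of Pinchover \cite{Pin} for local operators.

\begin{proof}
The identity $(\delta(\eta v))^2=\delta v\,\delta(\eta^2v)+v(x)v(y)(\delta\eta)^2$ gives
\begin{equation}\label{ims}
Q(\eta v)=Q(v,\eta^2v)+\E_v(\eta)
\end{equation}
for $v=w$, $u$, or $u^+$. Taking $v=w$ and $\eta=\psi/w$, we find that
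\begin{equation}\label{gsr}
Q(\psi)=\E_w(\psi/w)\ge0\quad\text{for every test function }\psi .
\end{equation}
Since $u^+=u+u^-$ and $u^+u^-=0$,
\[
Q(u^+,\eta^2u^+)=Q(u^-,\eta^2u^+)=-\iint\eta^2(x)\,u^+(x)\,u^-(y)\,K .
\]
Thus \eqref{kato} follows from \eqref{ims} with $v=u^+$ and from $Q(\eta u^+)\ge0$.

Next, \eqref{gsr} and \eqref{ims} with $v=u$ give $\E_w(\eta\sigma)=Q(\eta u)=\E_u(\eta)$. Finally, $\delta u\,\delta(w\eta)-\delta w\,\delta(u\eta)=w(x)w(y)\,\delta\sigma\,\delta\eta$, so that
\begin{equation}\label{wronsk}
\E_w(\sigma,\eta)=Q(u,w\eta)-Q(w,u\eta),
\end{equation}
and both terms on the right vanish.
\end{proof}

The following standard fact is needed only for the counterexamples.

\begin{lemma}\label{regularity}
Let $\mu$ be a signed Radon measure with $\int\jx^{-p}\,d|\mu|<\infty$. If $(-\Delta)^s\mu=V\mu+h$ in the sense of distributions, with $V,h\in C^\infty(\R^n)$, then $\mu$ is a smooth function.
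\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty$ be equal to $1$ near a closed ball. Then $(-\Delta)^s((1-\chi)\mu)$ is smooth in that ball. On compactly supported distributions, $(-\Delta)^s$ is an elliptic pseudodifferential operator of order $2s$, modulo a smoothing operator. Hence $\mu\in H^t_{\rm loc}$ implies $\mu\in H^{t+2s}_{\rm loc}$, and we iterate from $t=-n$.
\end{proof}

\section{Integrability bounds for adapted cut-off functions}\label{s:cutoff}

In this section we construct a cut-off function adapted to a given density $f$. This is where the condition $p<3$ is used. We first treat a prescribed annulus.

\begin{lemma}\label{annulus}
Let $p<3$, let $r,h>0$, and let $0\le f\in L^1(\R^n)$. There is a Lipschitz function $0\le\eta\le1$, equal to $1$ in $B_r$ and to $0$ outside $B_{r+h}$, such that
\[
\iint f(x)f(y)\frac{(\delta\eta)^2}{|x-y|^p}\le C_p\,h^{-p}\,\|f\|_{L^1}^2 .
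\]
\end{lemma}

\begin{proof}
Let $\theta=(p-1)/2\in(0,1)$ and $U(\tau)=\int f(x)\,\big|\tau-|x|\big|^{-\theta}dx$. By Fubini's theorem, $\int_r^{r+h}U\le Ch^{1-\theta}\|f\|_{L^1}$. Hence the set
\[
G=\{\tau\in(r,r+h):U(\tau)\le2Ch^{-\theta}\|f\|_{L^1}\}
\]
has measure at least $h/2$. Define $\eta(x)=|G\cap(|x|,\infty)|/|G|$.

If $|x|<|y|$, then $\delta\eta=|G\cap(|x|,|y|)|/|G|$ and $|x-y|\ge|y|-|x|$. Therefore
\[
\frac{(\delta\eta)^2}{|x-y|^p}\le\frac{|G\cap(|x|,|y|)|}{|G|^2\,(|y|-|x|)^{2\theta}}
\le\frac1{|G|^2}\int_G\frac{d\tau}{\big|\tau-|x|\big|^{\theta}\,\big|\tau-|y|\big|^{\theta}} .
\]
The last expression is symmetric, so it is an upper bound for all $x$ and $y$. The double integral is thus at most $|G|^{-2}\int_GU^2\le Ch^{-1-2\theta}\|f\|_{L^1}^2$.
\end{proof}

Next we choose the annulus. A rising sun argument makes up for the lack of a doubling property for $f$.

\begin{proposition}\label{cutoff}
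Let $p<3$, and let $f\ge0$ satisfy $T_R(f)<\infty$ and $\int_{B_R}f>0$. There is a Lipschitz function $0\le\eta\le1$, equal to $1$ in $B_R$ and to $0$ outside $B_{3R/2}$, such that
\begin{equation}\label{cut1}
\E_f(\eta)\le C_p\Lambda\,T_R(f)\int\eta^2f .
\end{equation}
In particular,
\begin{equation}\label{cut2}
\E_f(\eta)\le C_p\Lambda\,R^p\,T_R(f)^2 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $K=|z|^{-p}$ and, by scaling and homogeneity, that $R=1$ and $T_1(f)=1$. Let $F(t)=\int_{B_t}f$. Then $0<F^{1/3}\le3$ in $[1,2]$. Let $r$ be a maximum point of $F(t)^{1/3}-12t$ in $[1,2]$, and set $h=F(r)^{1/3}/12$. Then $0<h\le1/4$, and comparison with $t=1$ gives $r\le5/4$. By maximality,
\begin{equation}\label{sun}
F(t)\le12^3(h+t-r)^3\qquad\text{for }r\le t\le2 .
\end{equation}

Let $\eta$ be given by Lemma~\ref{annulus} for the restriction of $f$ to $B_{r+2h}$. By \eqref{sun}, pairs of points in $B_{r+2h}$ contribute at most $Ch^{-p}h^6\le Ch^3$ to $\E_f(\eta)$. Any other pair with $\delta\eta\ne0$ has one point in $B_{r+h}$ and the other outside $B_{r+2h}$. These pairs contribute at most
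\[
F(r+h)\int_{|y|\ge r+2h}\frac{f(y)\,dy}{(|y|-r-h)^p},
\]
and $F(r+h)\le Ch^3$.

We claim that the last integral is bounded. For $|y|\ge2$ we have $|y|-r-h\ge(1+|y|)/6$, so this region contributes at most $6^p$. The rest is covered by the shells $B_2\cap\{2^jh\le|y|-r<2^{j+1}h\}$, with $j\ge1$ and $2^jh<1$. By \eqref{sun}, the $j$-th shell contributes at most $C(2^jh)^{3-p}$. The sum is bounded because $p<3$.

Thus $\E_f(\eta)\le Ch^3\le CF(r)\le C\int\eta^2f$, which is \eqref{cut1}. Estimate \eqref{cut2} follows from $\int_{B_{3R/2}}f\le(5R/2)^pT_R(f)$.
\end{proof}

\section{A Harnack inequality for the quotient of solutions}\label{s:harnack}

Here we prove Theorem~\ref{harnack}. The key point is that a solution which is positive somewhere cannot have a dominant negative part.

\begin{proposition}\label{balance}
Let $L$, $c$, and $w$ be as in Theorem~\ref{harnack}. Let $u$ be a solution in $B_{2R}$ that is positive at some point of $B_R$. Then
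\[
T_R(u^-)\le C\,T_R(u^+),
\]
where $C$ depends only on $n$, $s$, and $\Lambda/\lambda$.
\end{proposition}

\begin{proof}
Let $\eta$ be given by Proposition~\ref{cutoff} for $f=u^+$. If $\eta(x)\ne0$, then $|x-y|\le\frac32(R+|y|)$ for all $y$. Hence \eqref{K2}, \eqref{kato}, and \eqref{cut1} give
\[
\lambda\Big(\frac23\Big)^pT_R(u^-)\int\eta^2u^+\le\E_{u^+}(\eta)\le C_p\Lambda\,T_R(u^+)\int\eta^2u^+ .
\]
It remains to divide by $\int\eta^2u^+>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{harnack}]
Let $0<t<\sup_{B_R}\tw/w$; if there is no such $t$, then \eqref{sup} is trivial. Proposition~\ref{balance} applies to $u=\tw-tw$. Since $tw\le\tw^++u^-$ and $u^+\le\tw^+$,
\[
t\,T_R(w)\le T_R(\tw^+)+C\,T_R(u^+)\le(1+C)\,T_R(\tw^+).
\]
This proves \eqref{sup}. For the last assertion, we apply \eqref{sup} again with $w$ and $\tw$ interchanged and multiply the two inequalities.
\end{proof}

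\begin{corollary}\label{oneside}
Let $n+2s<3$, and let $w>0$ and $u$ be solutions in $\R^n$. If $u/w$ is bounded from below or from above, then it is constant.
\end{corollary}

\begin{proof}
We may assume that $m=\inf u/w>-\infty$. For $\varepsilon>0$, we apply Theorem~\ref{harnack} to the positive solution $u-(m-\varepsilon)w$ and let $R\to\infty$. This gives $\sup u/w-m+\varepsilon\le C^2\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{layer}}\label{s:main}

We prove the first part of Theorem~\ref{main} in the whole range $n+2s<3$. We will use that $T_R(v)$ decreases to zero as $R\to\infty$, while $R^pT_R(v)$ is nondecreasing.

\begin{theorem}\label{general}
Let $n+2s<3$, let $L$ satisfy \eqref{K1} and \eqref{K2}, and let $w>0$ and $u$ be solutions in $\R^n$. If $\sigma=u/w$ is not constant, then it is unbounded from above and from below, and
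\[
\frac{T_R(u)}{T_R(w)}\to\infty,\qquad W(R):=R^p\,T_R(u)\,T_R(w)\to\infty\qquad\text{as }R\to\infty .
\]
\end{theorem}

\begin{proof}
The unboundedness is Corollary~\ref{oneside}, and the first limit then follows from \eqref{sup}. In particular, $u$ takes both signs in some ball $B_{R_0}$. Proposition~\ref{balance}, applied to $u$ and $-u$, gives
\begin{equation}\label{both}
T_r(u)\le C\min\{T_r(u^+),T_r(u^-)\}\qquad\text{for }r\ge R_0 .
\end{equation}

\emph{Step 1: a flux estimate.} We claim that, for $R\ge R_0$,
\begin{equation}\label{flux}
\int_{B_R}w(x)\,T_{R_0+|x|}(u)\,dx\le C\,W(R).
\end{equation}
Let $\eta$ be given by Proposition~\ref{cutoff} for $f=w$ and the radius $R$, and set
\[
J=\iint w(x)w(y)\,|\delta\sigma|\,|\delta\eta|\,K .
\]
With $g=\tanh(k\sigma)$, we have $\E_w(\sigma,\eta g)=0$ by \eqref{quot}. Moreover,
\[
\delta(\eta g)=\frac{\eta(x)+\eta(y)}2\,\delta g+\frac{g(x)+g(y)}2\,\delta\eta,\qquad\delta\sigma\,\delta g\ge0,\qquad|g|\le1 .
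\]
Keeping only $x\in B_R$ and letting $k\to\infty$ with Fatou's lemma, we obtain
\[
\int_{B_R}w(x)\int_{\R^n}w(y)\,\delta\sigma\,\delta(\sgn\sigma)\,K\,dy\,dx\le2J .
\]
If $\sigma(x)\le0$, the inner integrand is at least $u^+(y)K$. If $\sigma(x)\ge0$, it is at least $u^-(y)K$. Since $K\ge\lambda(R_0+|x|+|y|)^{-p}$, it follows from \eqref{both} that the left-hand side of \eqref{flux} is at most $CJ$.

To estimate $J$, let $\zeta$ be given by Proposition~\ref{cutoff} for $f=|u|$ and the radius $2R$. By \eqref{quot} and \eqref{cut2},
\[
\frac12\iint_{B_{2R}\times B_{2R}}w(x)w(y)(\delta\sigma)^2K\le\E_w(\zeta\sigma)=\E_u(\zeta)\le\E_{|u|}(\zeta)\le CR^pT_R(u)^2 .
\]
Also $\E_w(\eta)\le CR^pT_R(w)^2$. By the Cauchy--Schwarz inequality, the part of $J$ over $B_{2R}\times B_{2R}$ is at most $CW(R)$. In the rest of $J$ we may assume, by symmetry, that $|x|<3R/2$ and $|y|\ge2R$. There $K\le C(R+|y|)^{-p}$ and $w(x)w(y)|\delta\sigma|\le|u(x)|w(y)+w(x)|u(y)|$. So this part is at most
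\[
C\,T_R(w)\int_{B_{3R/2}}|u|+C\,T_R(u)\int_{B_{3R/2}}w\le CW(R).
\]
This proves \eqref{flux}.

\emph{Step 2: conclusion.} Suppose that $\liminf_{R\to\infty}W(R)<\infty$. By \eqref{flux}, the positive function $w(x)\,T_{R_0+|x|}(u)$ is integrable. We write
\[
W(R)=\int w(x)\,\frac{R^p\,T_R(u)}{(R+|x|)^p}\,dx .
\]
The fraction is at most $T_R(u)$, so it tends to zero. Since $R^pT_R(u)$ is nondecreasing, the fraction is also at most $T_{R+|x|}(u)\le T_{R_0+|x|}(u)$ when $R\ge R_0$. By dominated convergence, $W(R)\to0$. This contradicts \eqref{flux}, whose left-hand side is positive and increasing in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first part, and hence case (i), is Theorem~\ref{general} with $n=1$. In each of the other cases we show that \eqref{limits} fails.

In case (ii), the product of the two quantities in \eqref{limits} is $R^{1+2s}T_R(\tw)^2$, which is bounded by \eqref{powers}. In case (iii), the second quantity is bounded, again by \eqref{powers}. In case (iv), it is at most $\|w\|_{L^1}T_R(\tw)$, which tends to zero.

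Finally, we reduce (v) to (iv). Let $\xi_R(x)=\xi(x/R)$, where $\xi\in C_c^\infty(\R)$, $0\le\xi\le1$, and $\xi=1$ in $[-1,1]$. Then $|L\xi_R|\le CR\,(R+|x|)^{-p}$ and $\int c\,w\,\xi_R=\int w\,L\xi_R$. Since $c$ is locally bounded and $c\le-c_0$ near infinity,
\[
\int_{B_R}w\le C+CR\,T_R(w)\qquad\text{for }R\ge1 .
\]
We use this at the radii $2^jR$, together with $T_{2^jR}(w)\le T_R(w)$ and $p>1$, to get
\[
R^pT_R(w)\le C\sum_{j\ge0}2^{-jp}\int_{B_{2^jR}}w\le C+CR\,T_R(w).
\]
For large $R$ the last term can be absorbed. Hence $\|w\|_{L^1}=\lim_{R\to\infty}R^pT_R(w)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{layer}]
The regularity of $u$ allows us to differentiate the equation. Thus $w=u'$ is a positive solution of \eqref{eq} with $c=f'(u)$. It is integrable because $u$ is bounded, so case (iv) of Theorem~\ref{main} applies.
\end{proof}

\section{The fractional Laplacian: Proof of Theorem~\ref{concave}}\label{s:concave}

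In this section the cut-off is replaced by a M\"obius map, after a normalization of the solution. The idea is in the spirit of Hersch \cite{Hersch}. It is combined with the classical argument behind P\'olya's criterion for positive definite functions.

\begin{proof}[Proof of Theorem~\ref{concave}]
The function $g(z)=z^2K(z)$ is positive and concave in $(0,\infty)$, and hence nondecreasing there. By \eqref{K2}, we have $s\le1/2$ and $g(z)=o(z)$ at infinity. Therefore
\[
g(z)=g(0^+)+\int_0^\infty\min\{|z|,t\}\,d\nu(t)\qquad\text{for }z\ne0,
\]
where $\nu=-g''$ is a nonnegative measure.

Let $u$ be a solution and set $f=u/(1+x^2)$. Since $T_1(u)<\infty$, we have $\int|f|\jx^{1-2s}<\infty$. Thus $f\in L^1(\R)$ and $f(x)f(y)g(x-y)\in L^1(\R^2)$. The same holds with $w$ in place of $u$. Subtracting a multiple of $w$ from $u$, we may assume that $\int f=0$, and we must show that $u\equiv0$. From
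\[
\min\{|x-y|,t\}=t-\int_\R\mathbf 1_{(\tau,\tau+t)}(x)\,\mathbf 1_{(\tau,\tau+t)}(y)\,d\tau
\]
we deduce that
\begin{equation}\label{negdef}
\iint f(x)f(y)\,g(x-y)=-\int_0^\infty\!\!\int_\R\Big(\int_\tau^{\tau+t}f\Big)^2d\tau\,d\nu(t)\le0 .
\end{equation}

Now let $\eta(x)=1/(x+i)$, so that
\[
|\delta\eta|^2K=\frac{g(x-y)}{(1+x^2)(1+y^2)} .
\]
The function $\eta_\varepsilon=(1-\varepsilon/|\eta|)^+\eta$ is Lipschitz and has compact support. It satisfies $|\delta\eta_\varepsilon|\le|\delta\eta|$, because $z\mapsto(1-\varepsilon/|z|)^+z$ is $1$-Lipschitz in $\mathbb C$. We apply \eqref{quot} to its real and imaginary parts and add. With $\sigma=u/w$, this gives
\[
\iint w(x)w(y)\,|\delta(\eta_\varepsilon\sigma)|^2K=\iint u(x)u(y)\,|\delta\eta_\varepsilon|^2K .
\]
Let $\varepsilon\to0$, using Fatou's lemma on the left and dominated convergence on the right. By \eqref{negdef},
\[
\iint w(x)w(y)\,|\delta(\eta\sigma)|^2K\le\iint f(x)f(y)\,g(x-y)\le0 .
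\]
Hence $\sigma(x)=\gamma\,(x+i)$ for some $\gamma\in\mathbb C$. Since $\sigma$ is real, $\gamma=0$.
\end{proof}

\section{Odd solutions of slow growth: Proof of Theorem~\ref{sharp}}\label{s:sharp}

We concentrate $w$ near the points $\pm N^k$, and we take a staircase kernel for which the two half-lines interact weakly. We then build a decaying odd subsolution and obtain $\tw$ from it by duality. In this section $n=1$ and
\[
\alpha=1+a,\qquad\beta=1+b,\qquad\kappa=\alpha+\beta-p .
\]
The hypotheses of Theorem~\ref{sharp} read $0<\alpha<\beta<p$ and $\kappa>0$.

We need an elementary estimate. Let $K$ be even with $0\le K\le\Lambda|z|^{-p}$, and let $-1<m<2s$. Then
\begin{equation}\label{symbol}
|\phi^{(j)}|\le M\jx^{m-j}\ \text{ for }j=0,1,2\quad\Longrightarrow\quad|L\phi|\le C\Lambda M\jx^{m-2s}.
\end{equation}
This follows from Taylor's formula in $\{|y-x|<\jx/2\}$ and from \eqref{powers} in its complement. Given $K$ and $w$, we write
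\[
\LL\sigma(x)=L(w\sigma)(x)-\sigma(x)Lw(x)=\PV\int w(y)\big(\sigma(x)-\sigma(y)\big)K(x-y)\,dy .
\]
If $w>0$ and $c=Lw/w$, then $\LL\sigma=(L-c)(w\sigma)$.

\begin{lemma}\label{barrier}
There exist a kernel $K$ and a smooth even function $w\asymp\jx^a$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K=K_0+\varepsilon|z|^{-p}$, where $\varepsilon>0$ and $K_0\ge0$ is smooth, even, and nonincreasing in $(0,\infty)$. For all $j\ge0$, we have $|K_0^{(j)}|\le C_j\langle z\rangle^{-p}$ and $|w^{(j)}|\le C_j\jx^{a-j}$.
\item There is a smooth odd function $\sigma_0$ that tends to zero at infinity, is positive along a sequence tending to $+\infty$, and satisfies $\LL\sigma_0\le-c_1x^{-\beta}$ for large $x>0$, with $c_1>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\beta-p>\max\{-\alpha,\alpha-p\}$, we can fix $N\ge10$ such that
\begin{equation}\label{N}
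12\,(N^{-\alpha}+N^{\alpha-p})\le\tfrac12N^{\beta-p}.
\end{equation}
Let $\vartheta$ be smooth and nonincreasing in $[0,\infty)$, equal to $1$ in $[0,1-\frac1{2N}]$ and to $0$ in $[1,\infty)$. Define
\[
K_0(z)=\sum_{k\ge0}N^{-kp}\,\vartheta(|z|/N^k).
\]
For $k\ge1$ and $x,y>0$ we have
\begin{align}
K_0(z)&\le2N^{-kp}&&\text{if }|z|\ge N^{k-1},\label{up}\\
K_0(x-y)-K_0(x+y)&\ge N^{-kp}&&\text{if }|x-y|\le N^k-\tfrac12N^{k-1},\ x+y\ge N^k.\label{down}
\end{align}

Let $I_k\subset J_k$ be the closed intervals centered at $N^k$ with radii $N^{k-1}/10$ and $N^{k-1}/5$. Take a smooth $\chi\ge0$ supported in $I_0$ with $\int\chi=1$, and a smooth $0\le\zeta\le1$ supported in $J_0$ with $\zeta=1$ in $I_0$. Set
\[
w_0(x)=\sum_{k\ge1}N^{ka}\chi(|x|/N^k),\qquad
\sigma_0(x)=\sgn(x)\sum_{k\ge1}N^{-k\kappa}\zeta(|x|/N^k).
\]
Then $\int_{I_k}w_0=N^{k\alpha}$. Let $\LL_0$ be the operator $\LL$ for the pair $(K_0,w_0)$. For $x>0$,
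\begin{equation}\label{L0}
\begin{split}
\LL_0\sigma_0(x)={}&\sigma_0(x)\int_\R w_0(y)K_0(x-y)\,dy\\
&-\sum_{j\ge1}N^{-j\kappa}\int_{I_j}w_0(y)\big(K_0(x-y)-K_0(x+y)\big)\,dy,
\end{split}
\end{equation}
and every term of the sum is nonnegative. We estimate \eqref{L0} for $x\ge N^2$, using that $\alpha-\kappa-p=-\beta$.

Suppose first that $x$ lies in none of the $J_j$, and let $N^{k-1}\le x\le N^k$. Then $\sigma_0(x)=0$, and \eqref{down} holds for $y\in I_k$. Keeping only the term $j=k$, we get $\LL_0\sigma_0(x)\le-N^{-k\beta}$.

Suppose now that $x\in J_k$, so that $k\ge2$. We keep the terms $j=k-1$ and $j=k$. Since \eqref{down} holds for $y\in I_{k-1}$, the term $j=k-1$ is at least
\[
N^{(k-1)(\alpha-\kappa)}N^{-kp}=N^{-k\beta}N^{\beta-p}.
\]
Next we bound $\sigma_0(x)$ by $N^{-k\kappa}$. Then the two integrals of $w_0(y)K_0(x-y)$ over $I_k$ cancel. In the remaining integrals we use \eqref{up}, noting that $x+y\ge N^k$ for $y\in I_k$, and that $|x\pm y|\ge N^{\max\{j,k\}-1}$ for $y\in I_j$ with $j\ne k$. They add up to at most
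\[
4N^{-k\kappa}\Big(N^{k\alpha-(k+1)p}+\sum_{j<k}N^{j\alpha-kp}+\sum_{j>k}N^{j(\alpha-p)}\Big)
\le12N^{-k\beta}\big(N^{-\alpha}+N^{\alpha-p}\big).
\]
By \eqref{N}, we conclude that $\LL_0\sigma_0(x)\le-\frac12N^{\beta-p}N^{-k\beta}$.

In both cases $\LL_0\sigma_0(x)\le-2c_1x^{-\beta}$ for some $c_1>0$. Now let $K=K_0+\varepsilon|z|^{-p}$ and $w=w_0+\varepsilon\jx^a$, with $0<\varepsilon<1$. The expression $L(w\sigma_0)-\sigma_0Lw$ is bilinear in $(K,w)$. We apply \eqref{symbol} with $m=a$ and with $m=a-\kappa=2s-1-b$, both of which lie in $(-1,2s)$. This gives
\[
|\LL\sigma_0-\LL_0\sigma_0|\le C\varepsilon\jx^{a-\kappa-2s}=C\varepsilon\jx^{-\beta},
\]
with $C$ independent of $\varepsilon$. So (b) holds for small $\varepsilon$, and (a) is clear from the definitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $K$, $w$, and $\sigma_0$ from Lemma~\ref{barrier}, and let $c=Lw/w$. Then $c$ is smooth and even. By \eqref{symbol} with $m=a$, applied to $w$ and its derivatives, $c$ and all its derivatives are $O(\jx^{-2s})$.

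\emph{Step 1: a barrier in the half-line.} Let $\sigma_1=\sgn(x)\,\xi(x)$, where $\xi\in C_c^\infty(\R)$ is even, $0\le\xi\le1$, and $\xi=1$ in $[-1,1]$. The function $\LL\sigma_1$ is locally bounded in $(0,\infty)$ and is $O(x^{-p})$ at infinity. For $0<x<1$,
\[
\LL\sigma_1(x)\ge2\int_{-1}^0w(y)K(x-y)\,dy,
\]
which tends to $+\infty$ as $x\to0^+$. Set $\sigma_*=\sigma_0-\sigma_1$. Since $\beta<p$, there are $c_2>0$ and an odd function $g\in C_c(\R)$ such that
\[
\LL\sigma_*\le g-c_2\jx^{-\beta}\qquad\text{in }(0,\infty).
\]

\emph{Step 2: no odd $\psi\in C_c^\infty(\R)$ satisfies $|(L-c)\psi-g|\le c_2\jx^{-\beta}$.} Suppose that there is such a $\psi$. The odd function $\rho=\psi/w-\sigma_*$ then satisfies $\LL\rho\ge0$ in $(0,\infty)$. It tends to $1$ as $x\to0^+$, tends to $0$ as $x\to\infty$, and is negative at some large $x$. So it attains a negative minimum over $(0,\infty)$ at some point $x_0$. Since $K$ is decreasing,
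\begin{align*}
\LL\rho(x_0)={}&\PV\int_0^\infty w(y)\big(\rho(x_0)-\rho(y)\big)\big(K(x_0-y)-K(x_0+y)\big)\,dy\\
&+2\rho(x_0)\int_0^\infty w(y)K(x_0+y)\,dy<0,
\end{align*}
a contradiction.

\emph{Step 3: duality.} Let $Y$ be the Banach space of odd continuous functions $h$ such that $\jx^\beta h\to0$ at infinity, with the norm $\sup\jx^\beta|h|$. The functions $(L-c)\psi$, with $\psi\in C_c^\infty(\R)$ odd, are $O(\jx^{-p})$, so they form a subspace of $Y$. By Step 2, its closure does not contain $g$. The Hahn--Banach and Riesz theorems give an odd measure $\mu\ne0$ such that
\[
\int\jx^{-\beta}\,d|\mu|<\infty\qquad\text{and}\qquad\int(L-c)\psi\,d\mu=0
\]
for all odd $\psi\in C_c^\infty(\R)$. By parity the identity also holds for even $\psi$. Thus $L\mu=c\mu$ in the sense of distributions.

By Lemma~\ref{barrier}(a), $L\mu$ is a positive multiple of $(-\Delta)^s\mu$ plus $\|K_0\|_{L^1}\mu-K_0*\mu$, and $K_0*\mu$ is smooth. By Lemma~\ref{regularity}, $\mu=\tw\,dx$ for a smooth odd solution $\tw\not\equiv0$.

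Finally, for $R\ge1$ we have $T_R(\tw)\le CR^{\beta-p}$ and $T_R(w)\ge C^{-1}R^{\alpha-p}$. Theorem~\ref{harnack}, applied to $\pm\tw$, gives $|\tw|\le CR^{b-a}w$ in $B_R$. Hence $|\tw|\le C\jx^b$.
\end{proof}

\section{Higher dimensions: Proof of Theorem~\ref{dimension}}\label{s:dim}

We concentrate $w$ in a very thin tube around a line. Along the line the kernel $|z|^{-p}$ has order $p-1\ge2$, and only constants have finite energy for such a kernel; see Brezis \cite{Brezis}. A quantitative form of this fact produces a bounded solution of the quotient equation that distinguishes the two ends of the tube.

\begin{proof}[Proof of Theorem~\ref{dimension}]
Since $p\ge3$, we have $n\ge2$. We may take $K=|z|^{-p}$, and we write $x=(t,x')\in\R\times\R^{n-1}$. For $k\in\mathbb Z$, let $M_k=16^{|k|}$ and $\varepsilon_k=2^{-M_k}$. Choose smooth positive functions $m\in L^1(\R)$ and $\varepsilon$ such that $m\ge2^{-|k|}$ and $\varepsilon\le\varepsilon_k$ in $[k,k+3]$, for every $k$. Let $\chi\ge0$ be smooth, supported in the unit ball of $\R^{n-1}$, and with $\int\chi=1$. Define
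\[
w(x)=m(t)\,\varepsilon(t)^{1-n}\chi\big(x'/\varepsilon(t)\big)+e^{-|x|^2},\qquad c=Lw/w .
\]
Then $w$ is smooth, positive, and integrable, and $c$ is smooth.

Let $\mathcal A$ be the affine space of Lipschitz functions that agree with $\min\{t^+,1\}$ outside a compact set. Every $f\in\mathcal A$ has $\E_w(f)<\infty$, because $w$ is integrable and is bounded on each slab $\{|t|\le T\}$.

\emph{Step 1: $e:=\inf_{\mathcal A}\E_w$ is positive.} Given $f\in\mathcal A$, set
\[
F(t)=\int f\big(t,\varepsilon(t)x'\big)\chi(x')\,dx',\qquad D_k=\int_k^{k+1}|F(t+1)-F(t)|\,dt .
\]
Since $F=0$ near $-\infty$ and $F=1$ near $+\infty$, we have $\sum_kD_k\ge1$.

Fix $k$ and let $\omega(h)=\int_k^{k+2}|F(t+h)-F(t)|\,dt$. Let $j\ge1$ be an integer and $h\in(\frac1{3j},\frac2{3j})$. We go from $t$ to $t+1$ in $2j$ steps, of lengths $h$ and $1/j-h$ alternately. This gives $D_k\le j\,\big(\omega(h)+\omega(1/j-h)\big)$. Squaring and averaging in $h$,
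\[
D_k^2\le C\int_{1/(3j)}^{2/(3j)}\frac{\omega(h)^2}{h^3}\,dh .
\]
These intervals are disjoint for $j=2^i$ with $0\le i<M_k$. Adding the inequalities and using $p\ge3$, we get
\[
M_kD_k^2\le C\int_{2\varepsilon_k/3}^{2/3}\int_k^{k+2}\frac{|F(t+h)-F(t)|^2}{h^p}\,dt\,dh .
\]
In this range, two points of the tube $\{|x'|\le\varepsilon(t)\}$ with first coordinates $t$ and $t+h$ are at distance at most $h+2\varepsilon_k\le4h$. By Jensen's inequality and $m\ge2^{-|k|}$, the right-hand side is at most $C4^{|k|}\E_w(f)$. Hence $D_k\le C2^{-|k|}\E_w(f)^{1/2}$. Summing in $k$ gives $1\le C\E_w(f)^{1/2}$.

\emph{Step 2: the second solution.} Take a minimizing sequence $f_j\in\mathcal A$. By truncation, we may assume that $0\le f_j\le1$. By the parallelogram law, $\delta f_j$ is a Cauchy sequence in $L^2\big(w(x)w(y)K\,dx\,dy\big)$. The sequence $f_j$ is bounded in $H^s_{\rm loc}$, so a subsequence converges almost everywhere to some $\sigma\in H^s_{\rm loc}$ with $0\le\sigma\le1$. Then $\E_w(\sigma)=e>0$, so $\sigma$ is not constant. By minimality, $\E_w(\sigma,\eta)=0$ for all $\eta\in C_c^\infty(\R^n)$.

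Let $u=\sigma w$. The algebraic identity \eqref{wronsk} remains valid. Moreover, $Q(w,u\eta)=0$, since $w$ is a smooth solution and $u\eta\in H^s$ has compact support. Thus $Q(u,w\eta)=0$ for all $\eta\in C_c^\infty(\R^n)$, that is, $Lu=cu$ in the sense of distributions. By Lemma~\ref{regularity}, $u$ is smooth, and $w$ and $w+u$ are the required solutions. Theorem~\ref{harnack} must then fail, because it would imply the conclusion of Corollary~\ref{oneside}.
\end{proof}

\end{document}
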